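\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\cS{\mathcal S}

\begin{document}

\title[Fourier uniformity in short intervals for $\mathrm{SL}_3(\mathbb Z)$]{Fourier Uniformity in Short Intervals\\ for Maass Cusp Forms for $\mathrm{SL}_3(\mathbb Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that linear exponential sums weighted by the Hecke eigenvalues of a Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$ cancel with a power saving, for all real frequencies simultaneously, in almost all intervals of length $X^{7/12+\eps}$ in $[X,2X]$. This follows from a fifth moment estimate for the supremum over the frequency. As applications we obtain power savings for correlations of the Hecke eigenvalues with arbitrary sequences, such as the primes, on average over $X^{7/12+\eps}$ shifts. All results are unconditional.
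\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $A(m,1)$ be the Hecke eigenvalues of a fixed Hecke--Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$. A basic test of the randomness of these numbers is whether they can imitate an additive character on a short interval, that is, whether the sum
\begin{equation}\label{short}
\sum_{x\leqslant m\leqslant x+\Delta}A(m,1)\,e(m\alpha)
\end{equation}
can be almost as large as $\Delta$ for some $\alpha\in\mathbb R$. For classical cusp forms this question has been studied in detail by Jutila \cite{Jutila} and by Ernvall-Hyt\"onen and Karppinen \cite{EK}. For $\mathrm{SL}_3(\mathbb Z)$, Miller \cite{Miller} proved that (\ref{short}) is $\ll_\eps x^{3/4+\eps}$ uniformly in $\alpha$ and $\Delta\leqslant x$. This shows cancellation only for intervals longer than $x^{3/4}$.

Much more is expected to be true. For reduced fractions $\alpha=h/k$ with small denominators, J\"a\"asaari \cite{Jaasaari} conjectures the bound $\min(\Delta^{1/2},k^{1/2}x^{1/3})\,x^\eps$ and supports it with $\Omega$-results. He also proves the upper bound $k^{3/4}x^{1/2+\vartheta/2+\eps}$ for $k\ll x^{1/3}$, where $\vartheta\leqslant5/14$ is the exponent towards the Ramanujan--Petersson conjecture, and he draws attention to the lack of upper bounds for short sums in higher rank. When $\alpha$ is allowed to depend on $x$ a new phenomenon appears: frequencies such as $x^{-2/3}$ resonate with the Hecke eigenvalues and produce sums that are larger than square-root size \cite{EJV}.

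In this paper we let $\alpha$ depend on $x$ in a completely arbitrary way and ask for cancellation for almost all $x$. This is the problem of local Fourier uniformity. It cannot be approached by expanding a mean square, since the supremum over $\alpha$ is taken before averaging over $x$. For non-pretentious bounded multiplicative functions, Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT} proved qualitative cancellation in intervals of length $x^\eps$. Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT} obtained strong quantitative results for the von Mangoldt, M\"obius and divisor functions in intervals of length $x^{1/3+\eps}$. Neither method yields a power saving for a cusp form. The first discards the primes, and the second decomposes the sequence into convolutions in which every very long variable carries a smooth coefficient.

We obtain a power saving as soon as $\Delta\geqslant x^{7/12+\eps}$. Let us outline the argument. Suppose that $x\asymp X$, choose an auxiliary length $M\geqslant X^{2/3}$, and divide the $(x,\alpha)$-plane into cells of size $M\times M^{-1}$. To each cell there corresponds a smooth exponential sum of length $M$. After a rational approximation to $\alpha$ with denominator at most $M^{1/2}$, Voronoi summation turns it into a dual sum of length $X^2M^{-3/2}$. This length does not depend on the cell. Hence all these sums are inner products of a single vector, formed by the dual Fourier coefficients, with explicit vectors indexed by the cells. Two such vectors typically have normalised inner product $\ll(M/X)^{3/2}$. Taking $M$ slightly larger than $X^{2/3}$, we find that no collection of $X^{1/2-\eps}$ cells can carry a substantial part of the $\ell^2$-mass of the Hecke eigenvalues. On the other hand, a sum of length $\Delta$ involves only $M/\Delta$ cells. If (\ref{short}) were large for most $x$, then $XM/\Delta^2$ cells would carry much of the mass. This is impossible for $\Delta\geqslant X^{7/12+\eps}$.

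The ingredients have well-known ancestors. The passage from inner products to large values is the Hal\'asz--Montgomery method, and the choice of $M$ plays the role of Huxley's subdivision \cite{Huxley}. Applying Voronoi summation with a different fraction on each piece of a sum is the idea behind Jutila's transformation method \cite{Jutila-book}. The sequence of Voronoi summation, the Cauchy--Schwarz inequality and Poisson summation, with moduli of reduced size, comes from Munshi's work on subconvexity \cite{Munshi}. It has been applied to fixed smooth non-linear phases in \cite{KMS,Huang,KL}. Our contribution is an inequality that holds for an arbitrary set of cells. For such a set the moduli cannot be chosen at will, and all the frequencies may lie unusually close to fractions with small denominators. In that case the inner products can be larger than stated above. We compensate for this by showing that the dual sums are then confined to short intervals.

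\section{The main results}

\noindent Throughout, the underlying form is fixed and normalised by $A(1,1)=1$. For $x,\Delta\geqslant1$ we put
\[
\cS(x,\Delta):=\sup_{\alpha\in\mathbb R}\ \sup_{I\subseteq[x,x+\Delta]}\left|\sum_{m\in I}A(m,1)\,e(m\alpha)\right|,
\]
where $I$ runs over intervals. Our principal result is the following moment estimate.

\begin{theorem}\label{fifth}
Let $1\leqslant\Delta\leqslant X$. Then
\[
\int\limits_X^{2X}\cS(x,\Delta)^5\dd x\ll_\eps\Delta^2X^{11/4+\eps}.
\]
\end{theorem}

\noindent For $\Delta=X$ this has the strength of Miller's bound. In general it says that $\cS(x,\Delta)$ is $\ll\Delta^{2/5}X^{7/20+\eps}$ on average, which beats the trivial bound $\Delta$ for intervals longer than $X^{7/12}$.

\begin{corollary}\label{uniformity}
Fix $\delta>0$ and let $X^{7/12+\delta}\leqslant\Delta\leqslant X$. For all $x\in[X,2X]$ outside a set of measure $O_\delta(X^{1-\delta})$ we have
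\[
\left|\sum_{x\leqslant m\leqslant x+\Delta}A(m,1)\,e(m\alpha)\right|\leqslant\Delta X^{-\delta/3}\qquad\text{for every }\alpha\in\mathbb R.
\]
\end{corollary}

Theorem \ref{fifth} is deduced from an inequality of large sieve type. Fix a smooth real-valued function $w$ supported in $[-1,1]$ and write
\[
T(x,\alpha):=\sum_mA(m,1)\,e(m\alpha)\,w\!\left(\frac{m-x}M\right).
\]
We call a finite family of points $(x_j,\alpha_j)\in[X/2,4X]\times\mathbb R$ \emph{$M$-spaced} if, for every $(x,\alpha)\in\mathbb R^2$, at most $100$ of its members satisfy both $|x_j-x|\leqslant M$ and $\|\alpha_j-\alpha\|\leqslant1/M$.

\begin{theorem}\label{sieve}
Let $X^{2/3}\leqslant M\leqslant X/4$, and let $(x_j,\alpha_j)$, $1\leqslant j\leqslant J$, be $M$-spaced. Then
\[
\sum_{j\leqslant J}|T(x_j,\alpha_j)|^2\ll_\eps X^\eps\left(X^2M^{-1/2}+JMX^{1/2}\right).
\]
\end{theorem}

\noindent For comparison, Bessel's inequality and the Rankin--Selberg estimate bound the left-hand side by $O(MX)$.

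Since Theorem \ref{fifth} controls all frequencies at once, it yields cancellation against sequences about which nothing is assumed.

\begin{theorem}\label{correlations}
Let $1\leqslant H\leqslant X/4$. For any complex numbers $b(n)$ we have
\begin{equation}\label{binary}
\sum_{1\leqslant h\leqslant H}\left|\sum_{X<n\leqslant2X}b(n)A(n+h,1)\right|^2\ll_\eps X^{17/10+\eps}H^{-1/5}\sum_{X<n\leqslant2X}|b(n)|^2.
\end{equation}
If $|b(n)|\leqslant1$ and $|c(n)|\leqslant1$ for all $n$, then also
\begin{equation}\label{ternary}
\sum_{1\leqslant h\leqslant H}\ \sum_{X<n\leqslant2X}A(n,1)\,b(n+h)\,c(n+2h)\ll_\eps X^{27/20+\eps}H^{2/5}.
\end{equation}
\end{theorem}

\noindent Both estimates save a power of $X$ when $H\geqslant X^{7/12+\delta}$. For instance, the sum of $A(p+h,1)$ over the primes $X<p\leqslant2X$ then has a power saving for almost all $h\leqslant H$. The same deduction from Miller's bound requires $H\geqslant X^{3/4+\delta}$. Earlier work on triple correlations by way of exponential sums includes \cite{Lu,Kim}. Shorter averages are accessible when $b$ is itself automorphic and the shifts are summed smoothly without absolute values, see \cite{PP}.

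Our last result concerns non-linear twists.

\begin{theorem}\label{nonlinear}
Let $X^{-2}\leqslant\Lambda\leqslant1/4$, and let $\varphi$ be a real-valued $C^2$-function on $[X,2X]$ with $|\varphi''|\leqslant\Lambda$. Then
\[
\sum_{X<m\leqslant2X}A(m,1)\,e(\varphi(m))\ll_\eps X^{3/4+\eps}\left(\Lambda X^2\right)^{3/10}.
\]
\end{theorem}

\noindent These exponents occur in Huang's work \cite{Huang} on smoothly weighted sums with smooth non-degenerate phases. Here the cut-off is sharp, and the upper bound for $|\varphi''|$ is the only hypothesis on the phase.

We do not reach the conjectural bounds of \cite{Jaasaari}. Nor do we reach the length $X^{1/2+\eps}$, from which on the Ramanujan--Petersson conjecture gives cancellation at any one fixed rational frequency. Our argument gives no power saving for $\Delta\leqslant X^{7/12}$.

The plan of the paper is the following. Sections 4 and 5 collect what we need about the Fourier coefficients and about oscillatory integrals. Section 6 contains the main inequality for the dual sums. Theorem \ref{sieve} is proved in Section 7, and Theorem \ref{fifth} and its corollary in Section 8. The applications are treated in Section 9.

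\section{Notation}

\noindent We write $e(x)=e^{2\pi ix}$ and $\langle x\rangle=(1+x^2)^{1/2}$, and $\|x\|$ is the distance from $x$ to the nearest integer. The Fourier transform is $\widehat g(\xi)=\int g(u)e(-u\xi)\dd u$. The symbols $(a,b)$ and $[a,b]$, when applied to moduli, denote the greatest common divisor and the least common multiple, and $\tau$ is the divisor function. The Kloosterman sum is
\[
S(m,n;c)=\sum_{a\in\mathbb Z_c^\times}e\!\left(\frac{m\overline a+na}c\right),
\]
where $\mathbb Z_c^\times$ is the group of reduced residue classes modulo $c$ and $\overline a$ is the inverse of $a$.

The positive number $\eps$ is arbitrarily small and may change from line to line, while $B$ is arbitrarily large. Implied constants may depend on $\eps$, on $B$, on the cusp form and on fixed weight functions. We may and do assume that $X$ is sufficiently large. A quantity is \emph{negligible} if it is $O(X^{-B})$ for every $B$.

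\section{Some known results on the Fourier coefficients}

\noindent The cusp form enters only through the two lemmas of this section. The first is the Voronoi formula of Miller and Schmid \cite[Theorem 1.18]{MS}, see also \cite{GL}, together with the standard description of its kernel.

\begin{lemma}\label{voronoi}
There are smooth functions $\mathcal B_\pm$ on $\mathbb R_+$, depending only on the cusp form, such that
\[
\sum_mA(m,1)\,e\!\left(\frac{mh}k\right)g(m)=\frac1{k^2}\sum_\pm\sum_{d\mid k}\sum_{n=1}^\infty d\,A(d,n)\,S\!\left(\overline h,\pm n;\frac kd\right)\int\limits_0^\infty g(y)\,\mathcal B_\pm\!\left(\frac{d^2ny}{k^3}\right)\!\dd y
\]
for all coprime $h\in\mathbb Z$ and $k\in\mathbb Z_+$ and all $g\in C_c^\infty(\mathbb R_+)$. We have $\mathcal B_\pm(v)\ll v^{-1/2}$ for $0<v\leqslant1$. For $v\geqslant1$ and any fixed $L\in\mathbb Z_+$ we have, with certain constants $\gamma_\ell^\pm$,
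\begin{equation}\label{kernel}
\mathcal B_\pm(v)=e\!\left(\pm3v^{1/3}\right)\sum_{\ell=1}^L\gamma_\ell^\pm v^{-\ell/3}+O_L\!\left(v^{-L/3}\right).
\end{equation}
\end{lemma}

\noindent For the expansion (\ref{kernel}) see \cite[Lemma 6.1]{Li}, \cite[Lemma 6]{Blomer} or \cite{Qi}. The bound near the origin follows from the Mellin--Barnes representation of the kernel, because the real parts of the Langlands parameters are less than $1/2$ in absolute value.

\begin{lemma}\label{rankin}
For $N\geqslant1/2$ and $0\leqslant H\leqslant N$ we have
\[
\sum_{d^2n\leqslant N}|A(d,n)|^2\ll N\qquad\text{and}\qquad\sum_{N\leqslant d^2n\leqslant N+H}|A(d,n)|^2\ll H+N^{4/5+\eps},
\]
where the sums run over pairs $(d,n)$.
\end{lemma}

\begin{proof}
The Rankin--Selberg $L$-function $\zeta(3s)\sum_{d,n}|A(d,n)|^2(d^2n)^{-s}$ has non-negative coefficients, a simple pole at $s=1$ and a functional equation of degree $9$; see \cite[Chapters 7 and 12]{Goldfeld}. By Landau's theorem, in the form of \cite[Theorem 4.1]{CN}, the sum of its coefficients up to $x$ equals $Cx+O(x^{4/5+\eps})$. Its $t$-th coefficient is at least $\sum_{d^2n=t}|A(d,n)|^2$, and both claims follow.
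\end{proof}

\noindent Since $A(m,1)=\overline{A(1,m)}$, we have in particular $\sum_{m\leqslant N}|A(m,1)|^2\ll N$.

\section{On certain oscillatory integrals}

\noindent We shall use the following familiar consequence of repeated integration by parts. Let $g$ be supported in a fixed compact interval and satisfy $g^{(r)}\ll_r1$ for $r\geqslant0$. Let $\Phi$ be smooth and real-valued on that interval, with $|\Phi'|\gg R$ and $\Phi^{(r)}\ll_rR$ for $r\geqslant2$. Then
\begin{equation}\label{parts}
\int g(u)\,e(\Phi(u))\dd u\ll R^{-B}.
\end{equation}
From now on $V$ is a fixed non-negative smooth function which is supported in $[1/2,3]$ and equals $1$ on $[1,2]$.

\begin{lemma}\label{airy}
For real $\Theta$ and $\lambda$ put $F(\Theta,\lambda):=\int V(v)\,e(\Theta v^{1/3}-\lambda v)\dd v$. Then
\begin{equation}\label{Fbound}
F(\Theta,\lambda)\ll\langle\Theta\rangle^{-1/2}\left(1+\frac{|\lambda|}{\langle\Theta\rangle}\right)^{-B}.
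\end{equation}
Consequently, for every $\sigma>0$,
\begin{equation}\label{Fsum}
\sum_{\nu\in\mathbb Z\setminus\{0\}}|F(\Theta,\nu\sigma)|\ll\sigma^{-1}\langle\Theta\rangle^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The trivial bound and the second derivative test give $F\ll\langle\Theta\rangle^{-1/2}$. If $|\lambda|\geqslant2\langle\Theta\rangle$, then (\ref{parts}) applies with $R=|\lambda|$. This proves (\ref{Fbound}). The right-hand side of (\ref{Fbound}) decreases with $|\lambda|$ and the term $\nu=0$ is absent, so (\ref{Fsum}) follows by comparison with an integral.
\end{proof}

\begin{lemma}\label{plancherel}
Let $g$ be smooth and supported in $[X/4,5X]$, and let $k,N>0$. Then
\[
\int\limits_{N/2}^{3N}\left|\int g(y)\,e\!\left(\pm\frac{3(ty)^{1/3}}k\right)\!\dd y\right|^2\!\dd t\ll k\,(NX)^{2/3}\int|g(y)|^2\dd y.
\]
\end{lemma}

\begin{proof}
Put $y=u^3$ and $\xi=3t^{1/3}/k$, so that $\mathrm dt=kt^{2/3}\dd\xi$. The inner integral is the Fourier transform of $3u^2g(u^3)$ at $\mp\xi$. The claim follows from Plancherel's theorem, as $\int|3u^2g(u^3)|^2\dd u=3\int y^{2/3}|g(y)|^2\dd y$.
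\end{proof}

\section{A large sieve inequality for the dual sums}

\noindent Let $X^{2/3}\leqslant M\leqslant X/4$, $K\geqslant1$ and $N\geqslant1/2$, and set
\begin{equation}\label{YZ}
Y:=\frac XM,\qquad Z:=\frac{(NX)^{1/3}}K.
\end{equation}
We consider an $M$-spaced family $(x_j,\alpha_j)$, $j\in\mathcal J$, for which
\begin{equation}\label{approx}
\alpha_j=\frac{h_j}{k_j}+\beta_j,\qquad(h_j,k_j)=1,\qquad1\leqslant h_j\leqslant k_j,\qquad K\leqslant k_j<2K.
\end{equation}
Fix a sign $\pm$ and an integer $\ell\geqslant1$, on which the implied constants may depend, and define
\[
w_j(y):=\left(\frac Xy\right)^{\ell/3}w\!\left(\frac{y-x_j}M\right)e(\beta_jy),\qquad
I_j(t):=\int w_j(y)\,e\!\left(\pm\frac{3(ty)^{1/3}}{k_j}\right)\!\dd y.
\]
Each $w_j$ is supported in $[X/4,5X]$. For $d\mid k_j$ we put
\[
\phi_{j,d}(n):=\frac d{K^2Z}\,S\!\left(\overline{h_j},\pm n;\frac{k_j}d\right)I_j(d^2n).
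\]

\begin{proposition}\label{dual}
Suppose that $1\leqslant Z\leqslant X$, and that $d$ divides $k_j$ for every $j\in\mathcal J$. Then, for arbitrary complex numbers $a_n$,
\[
\sum_{j\in\mathcal J}\Bigg|\sum_{N/d^2<n\leqslant2N/d^2}a_n\,\phi_{j,d}(n)\Bigg|^2\ll\left(M+X^\eps\,|\mathcal J|\,E\right)\sum_n|a_n|^2,
\]
where
\[
E:=\frac{MKZ}N\min\left(1,\frac{Z^{1/2}}Y\right).
\]
\end{proposition}

\begin{proof}
By duality it suffices to show that, for any complex numbers $b_j$,
\begin{equation}\label{goal}
\Sigma:=\sum_nV\!\left(\frac{d^2n}N\right)\Bigg|\sum_{j\in\mathcal J}b_j\,\phi_{j,d}(n)\Bigg|^2\ll M\sum_j|b_j|^2+X^\eps E\,\Bigg(\sum_j|b_j|\Bigg)^2.
\end{equation}
Write $c_j:=k_j/d$ and $G_{ij}(u):=V(d^2u/N)\,I_i(d^2u)\,\overline{I_j(d^2u)}$. We expand the square, open the Kloosterman sums and apply Poisson summation in $n$. This gives
\[
\Sigma=\frac{d^2}{K^4Z^2}\sum_{i,j}b_i\overline{b_j}\sum_{a\in\mathbb Z_{c_i}^\times}\sum_{a'\in\mathbb Z_{c_j}^\times}e\!\left(\pm\frac{\overline{h_ia}}{c_i}\mp\frac{\overline{h_ja'}}{c_j}\right)\sum_{r\in\mathbb Z}\widehat G_{ij}\!\left(r-\frac a{c_i}+\frac{a'}{c_j}\right).
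\]
Let $\Sigma_0$ be the contribution of the terms in which the argument of $\widehat G_{ij}$ is zero, and let $\Sigma_1$ be the rest.

\medskip\noindent\emph{The zero frequency.} The fractions $a/c_i$ and $a'/c_j$ are reduced, so the argument vanishes only if $c_i=c_j$ and $a=a'$. Substituting $t=d^2u$ we obtain
\[
\Sigma_0=\frac1{K^4Z^2}\sum_k\int V\!\left(\frac tN\right)\sum_{a\in\mathbb Z_{k/d}^\times}\Bigg|\sum_{j:\,k_j=k}b_j\,e\!\left(\pm\frac{\overline{h_j}\,\overline a}{k/d}\right)I_j(t)\Bigg|^2\dd t.
\]
By positivity we may let $\overline a$ run over all residue classes modulo $k/d$ and use orthogonality. Each class modulo $k/d$ contains at most $d$ of the numerators $1\leqslant h\leqslant k$. Hence the Cauchy--Schwarz inequality bounds the sum over $a$ by
\[
\frac kd\cdot d\sum_h\Bigg|\sum_{j:\,h_j=h,\ k_j=k}b_jI_j(t)\Bigg|^2.
\]
As $k\,(NX)^{2/3}\asymp K^3Z^2$, Lemma \ref{plancherel} now yields
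\[
\Sigma_0\ll\sum_{h,k}\int\Bigg|\sum_{j:\,h_j=h,\ k_j=k}b_jw_j(y)\Bigg|^2\dd y.
\]
If $i$ and $j$ belong to the same fraction, then $\beta_i-\beta_j=\alpha_i-\alpha_j$. The integral $\int w_i\overline{w_j}$ therefore vanishes for $|x_i-x_j|>2M$, and it is always $\ll M\langle M(\alpha_i-\alpha_j)\rangle^{-2}$. Since the family is $M$-spaced, these integrals have absolute sum $O(M)$ over $j$ for each $i$. It follows that
\begin{equation}\label{zero}
\Sigma_0\ll M\sum_j|b_j|^2.
\end{equation}

\medskip\noindent\emph{The non-zero frequencies.} The map $(a,a')\mapsto a'/c_j-a/c_i$ is a homomorphism from $\mathbb Z/c_i\mathbb Z\times\mathbb Z/c_j\mathbb Z$ onto $[c_i,c_j]^{-1}\mathbb Z/\mathbb Z$, and so each of its fibres has $(c_i,c_j)$ elements. Thus $|\Sigma_1|\leqslant\sum_{i,j}|b_ib_j|\,E_{ij}$, where
\[
E_{ij}:=\frac{d^2\,(c_i,c_j)}{K^4Z^2}\sum_{\nu\neq0}\left|\widehat G_{ij}\!\left(\frac\nu{[c_i,c_j]}\right)\right|.
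\]
Put $\sigma:=N/(d^2[c_i,c_j])$, and note that
\begin{equation}\label{sigma}
\frac{(c_i,c_j)}\sigma=\frac{k_ik_j}N\asymp\frac{K^2}N.
\end{equation}
Inserting the definitions of $I_i$ and $I_j$ gives
\begin{equation}\label{Ghat}
\widehat G_{ij}\!\left(\frac\nu{[c_i,c_j]}\right)=\frac N{d^2}\iint w_i(y)\,\overline{w_j(y')}\,F(\Theta,\nu\sigma)\dd y\dd y',
\qquad\Theta=\pm3N^{1/3}\left(\frac{y^{1/3}}{k_i}-\frac{y'^{1/3}}{k_j}\right).
\end{equation}
Here $\langle\Theta\rangle\ll Z$. From (\ref{Fsum}), (\ref{sigma}) and $N=K^3Z^3/X$ we get
\begin{equation}\label{first}
E_{ij}\ll\frac{NM^2Z^{1/2}}{K^4Z^2}\cdot\frac{K^2}N=\frac{M^2}{K^2Z^{3/2}}=\frac{MKZ}N\cdot\frac{Z^{1/2}}Y.
\end{equation}

There is a second way to estimate $E_{ij}$. By (\ref{Ghat}) and (\ref{Fbound}), the terms with $|\nu|\sigma>X^\eps Z$ contribute $O(X^{-B})$ times the right-hand side of (\ref{first}). This is $O(MKZ/N)$, because $Z\leqslant X$. The number of remaining $\nu\neq0$ is at most $2X^\eps Z/\sigma$. For these we use the Cauchy--Schwarz inequality and Lemma \ref{plancherel} in the form
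\[
|\widehat G_{ij}(\xi)|\leqslant\frac1{d^2}\int V\!\left(\frac tN\right)|I_i(t)I_j(t)|\dd t\ll\frac{K^3Z^2M}{d^2}.
\]
Together with (\ref{sigma}) this gives
\begin{equation}\label{second}
E_{ij}\ll X^\eps\,\frac{K^3Z^3M}{K^4Z^2}\cdot\frac{K^2}N=X^\eps\,\frac{MKZ}N.
\end{equation}
The estimates (\ref{zero}), (\ref{first}) and (\ref{second}) prove (\ref{goal}).
\end{proof}

\section{Mean square over well-spaced points}

\noindent In this section we prove Theorem \ref{sieve}. Let $\eta>0$ be sufficiently small in terms of $\eps$, and put $Q:=M^{1/2}$. By Dirichlet's theorem, after translating the $\alpha_j$ by integers, we may write $\alpha_j=h_j/k_j+\beta_j$ with
\[
(h_j,k_j)=1,\qquad1\leqslant h_j\leqslant k_j\leqslant Q,\qquad|\beta_j|\leqslant\frac1{k_jQ}.
\]
At the cost of a factor $O(\log X)$ we may assume that (\ref{approx}) holds with a single $K\leqslant Q$. We apply Lemma \ref{voronoi} to $T(x_j,\alpha_j)$ with the fraction $h_j/k_j$ and the function $g(y)=w((y-x_j)/M)\,e(\beta_jy)$. On the dual side we abbreviate $t=d^2n$.

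\medskip\noindent\emph{The non-oscillating terms.} Put $N_0:=K^3X^{\eta-1}\leqslant X^{1/2+\eta}$. For $t\leqslant N_0$ the kernel is $\ll X^\eta(K^3/(tX))^{1/2}$. By Weil's bound, the Cauchy--Schwarz inequality and Lemma \ref{rankin}, these terms contribute
\[
\ll X^\eps MX^{-1/2}\sum_{d\mid k_j}\sum_{n\leqslant N_0/d^2}\frac{|A(d,n)|}{(dn)^{1/2}}\ll X^\eps MX^{-1/2}N_0^{1/2}\ll X^\eps MX^{-1/4}
\]
to $T(x_j,\alpha_j)$. The square of this is $\ll X^\eps MX^{1/2}$, which is acceptable.

\medskip\noindent\emph{Truncation.} We divide the remaining terms into dyadic ranges $N<t\leqslant2N$ with $N\geqslant\max(N_0,1/2)$, and define $Y$ and $Z$ by (\ref{YZ}). Then $Z\geqslant X^{\eta/3}$, and the argument of the kernel is $\asymp Z^3$. If $L$ is large in terms of $\eta$, the error term in (\ref{kernel}) contributes $O(1)$ in total. For a given sign and given $\ell$ and $N$, the main terms contribute
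\begin{equation}\label{piece}
\gamma_\ell^\pm\left(\frac{k_j}K\right)^{\ell-2}Z^{1-\ell}\sum_{d\mid k_j}\ \sum_{N/d^2<n\leqslant2N/d^2}\left(\frac N{d^2n}\right)^{\ell/3}A(d,n)\,\phi_{j,d}(n),
\end{equation}
and the factor in front of the sums is $O(1)$.

Substitute $y=x_j+Mu$ in $I_j(t)$. For $|u|\leqslant1$ the phase $\Phi$ of the resulting integral satisfies
\begin{equation}\label{phase}
\Phi'(u)=M\left(\beta_j\pm\frac{t^{1/3}}{k_j\,y^{2/3}}\right),\qquad\Phi^{(r)}(u)\ll_r\frac Z{Y^2}\quad(r\geqslant2),
\end{equation}
where $t^{1/3}/(k_jy^{2/3})\asymp Z/X$. Suppose that $KZ>X^{1+\eta}/Q$. Then $Z/X>X^\eta|\beta_j|$, so that $|\Phi'|\asymp Z/Y$, and moreover $Z/Y>X^\eta M/(KQ)\geqslant X^\eta$. By (\ref{parts}) we have $I_j(t)\ll M(Z/Y)^{-B}$, and all such ranges together are negligible. We are left with $O(\log X)$ values of $N$, for which
\begin{equation}\label{range}
KZ\leqslant X^\eta(XY)^{1/2},\qquad N\leqslant X^{2+3\eta}M^{-3/2}\leqslant X^{1+3\eta}.
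\end{equation}
In particular $1\leqslant Z\leqslant X$.

\medskip\noindent\emph{Localisation.} By (\ref{phase}) we have $\Phi'(u)=\Phi'(0)+O(Z/Y^2)$. Thus (\ref{parts}) shows that $I_j(t)$ is negligible unless
\[
M\left|\beta_j\pm\frac{t^{1/3}}{k_j\,x_j^{2/3}}\right|\leqslant X^\eta\left(1+\frac Z{Y^2}\right).
\]
As a function of $t\in[N,2N]$, the quantity $\Phi'(0)$ is monotonic with derivative of size $\asymp Z/(YN)$. The last condition therefore confines $t$ to an interval of length $O(\rho N)$, where
\[
\rho:=\min\left(1,\ X^\eta\left(\frac YZ+\frac1Y\right)\right).
\]
Cut the range $N<t\leqslant2N$ into consecutive intervals $\mathcal I$ of length $\rho N$, the last one possibly shorter. For each $j$, only $O(1)$ of them contribute non-negligibly to (\ref{piece}). Let $\mathcal J(d,\mathcal I)$ be the set of those $j$ for which $d\mid k_j$ and $\mathcal I$ is one of these intervals. Then
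\begin{equation}\label{count}
\sum_{d,\mathcal I}|\mathcal J(d,\mathcal I)|\ll\sum_j\tau(k_j)\ll X^\eps J.
\end{equation}

\medskip\noindent\emph{Conclusion.} Let $\mu(d,\mathcal I)$ be the sum of $|A(d,n)|^2$ over those $n$ for which $d^2n\in\mathcal I$. Lemma \ref{rankin} gives
\begin{equation}\label{mass}
\sum_{d,\mathcal I}\mu(d,\mathcal I)\ll N,\qquad\mu(d,\mathcal I)\ll X^\eps N\left(\rho+N^{-1/5}\right).
\end{equation}
For each $j$ we apply the Cauchy--Schwarz inequality to the $O(X^\eps)$ pairs $(d,\mathcal I)$ that matter in (\ref{piece}). We then use Proposition \ref{dual} for each family $\mathcal J(d,\mathcal I)$, with coefficients supported on $d^2n\in\mathcal I$. By (\ref{count}) and (\ref{mass}), the sum over $j$ of the squared modulus of (\ref{piece}) is, up to a negligible error,
\begin{align*}
&\ll X^\eps\sum_{d,\mathcal I}\bigl(M+|\mathcal J(d,\mathcal I)|\,E\bigr)\,\mu(d,\mathcal I)\\
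&\ll X^\eps MN+X^\eps JMKZ\left(\rho+N^{-1/5}\right)\min\left(1,\frac{Z^{1/2}}Y\right).
\end{align*}
The first term is $\ll X^{2+\eps}M^{-1/2}$ by (\ref{range}). For the second term we observe that
\[
\rho\,\min\left(1,\frac{Z^{1/2}}Y\right)\leqslant2X^\eta Y^{-1/2}.
\]
Indeed, if $Z\leqslant Y$ the left-hand side is at most $Z^{1/2}/Y$, and if $Z>Y$ it is at most $X^\eta(Z^{-1/2}+Y^{-1})$. Finally, (\ref{range}) gives
\[
KZ\,Y^{-1/2}\leqslant X^{1/2+\eta},\qquad KZ\,N^{-1/5}=X^{1/3}N^{2/15}\leqslant X^{7/15+\eta}.
\]
The second term is therefore $\ll X^\eps JMX^{1/2}$. There are $O(\log X)$ choices for the sign, $\ell$ and $N$, and so Theorem \ref{sieve} follows. \qed

\section{The fifth moment of short sums}

\noindent We first pass from smooth sums of length $M$ to shorter sums with sharp cut-offs.

\begin{proposition}\label{disjoint}
Let $X^{2/3}\leqslant M\leqslant X/4$ and $1\leqslant\Delta\leqslant4M$. Let $I_1,\ldots,I_R\subseteq[X,3X]$ be disjoint intervals of length at most $\Delta$, and let $\alpha_1,\ldots,\alpha_R$ be arbitrary real numbers. Then
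\[
\sum_{r\leqslant R}\left|\sum_{m\in I_r}A(m,1)\,e(m\alpha_r)\right|^2\ll_\eps X^\eps\left(\Delta X^2M^{-3/2}+RMX^{1/2}\right).
\]
\end{proposition}

\begin{proof}
We discard the intervals that contain no integer, so that $R\ll X$. We replace each remaining $I_r$ by the open interval with endpoints $u_r<v_r$ in $\mathbb Z+1/2$ that contains the same integers. The new intervals are disjoint and have length at most $\Delta+1$.

Let $\chi$ be a smooth function with $\chi(y)=0$ for $y\leqslant1$ and $\chi(y)=1$ for $y\geqslant2$, and set
\[
\Psi_{r,D}(y):=\chi\!\left(\frac{y-u_r}D\right)\chi\!\left(\frac{v_r-y}D\right),\qquad\psi_{r,D}:=\Psi_{r,D}-\Psi_{r,2D}.
\]
On the integers, $\Psi_{r,1/4}$ is the indicator function of $I_r$, whereas $\Psi_{r,D}$ vanishes for $D\geqslant\Delta$. This indicator function is thus the sum of the $\psi_{r,D}$ over the powers of two with $1/4\leqslant D<\Delta$. The function $\psi_{r,D}$ is supported on the points of $I_r$ within distance $4D$ of an endpoint, and $\psi_{r,D}^{(i)}\ll_iD^{-i}$. By duality it is enough to fix $D$, to take complex numbers $b_r$ with $\sum|b_r|^2=1$, and to prove the asserted bound for $|\sum_mA(m,1)f(m)|^2$, where
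\[
f(m):=\sum_{r\leqslant R}b_r\,\psi_{r,D}(m)\,e(m\alpha_r).
\]
The supports are disjoint, so $\sum_m|f(m)|^2\ll D$.

Choose $w$ such that $\sum_{\nu\in\mathbb Z}w(y-\nu)^2=1$ for all $y$, and put
\[
F_\nu(\theta):=\sum_mf(m)\,w\!\left(\frac mM-\nu\right)e(-m\theta).
\]
This vanishes unless $\nu M\in[X/2,4X]$, and we have
\begin{equation}\label{frame}
\sum_mA(m,1)f(m)=\sum_\nu\int\limits_0^1T(\nu M,\theta)\,F_\nu(\theta)\dd\theta,\qquad\sum_\nu\int\limits_0^1|F_\nu(\theta)|^2\dd\theta\ll D.
\end{equation}
Since $D\leqslant4M$, Poisson summation shows that $F_\nu(\theta)$ is negligible unless $\|\theta-\alpha_r\|\leqslant X^\eps/D$ for some $r$ such that $I_r$ meets $[(\nu-1)M,(\nu+1)M]$. Each $r$ occurs for $O(1)$ values of $\nu$.

Divide $\mathbb R/\mathbb Z$ into $\lceil M\rceil$ equal arcs. The pairs $(\nu,\theta)$ just described are covered by $J\ll X^\eps RM/D$ pairs consisting of an index $\nu$ and an arc. For each of these pairs we pick a point of the closed arc at which $|T(\nu M,\cdot)|$ is maximal. This produces an $M$-spaced family of $J$ points. By (\ref{frame}), the Cauchy--Schwarz inequality and Theorem \ref{sieve},
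\[
\left|\sum_mA(m,1)f(m)\right|^2\ll\frac DM\,X^\eps\left(X^2M^{-1/2}+JMX^{1/2}\right)\ll X^\eps\left(DX^2M^{-3/2}+RMX^{1/2}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fifth}]
Fix a small $\eta>0$. For $U\geqslant1$ let $\mathcal E(U)$ be the set of $x\in[X,2X]$ with $\cS(x,\Delta)>U$. We claim that its measure satisfies
\begin{equation}\label{weak}
|\mathcal E(U)|\ll_\eta\Delta^2X^{11/4+5\eta}\,U^{-5}.
\end{equation}
Choose a maximal $2\Delta$-separated subset of $\mathcal E(U)$, and let $R$ be its cardinality. Then $|\mathcal E(U)|\leqslant4\Delta R$. We obtain $R$ disjoint intervals, each carrying an exponential sum of modulus greater than $U$. Proposition \ref{disjoint} gives
\begin{equation}\label{values}
RU^2\ll_\eta X^\eta\left(\Delta X^2M^{-3/2}+RMX^{1/2}\right)\qquad\text{whenever}\quad\max\left(X^{2/3},\frac\Delta4\right)\leqslant M\leqslant\frac X4.
\end{equation}
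Put $M_0:=U^2X^{-1/2-2\eta}$. There are four cases.

If $M_0$ is an admissible value of $M$, then with this choice the last term of (\ref{values}) is absorbed by the left-hand side. We get $R\ll\Delta X^{11/4+4\eta}U^{-5}$, and (\ref{weak}) follows.

If $M_0>X/4$, we take $M=X/4$ and obtain $RU^2\ll RX^{3/2+\eta}$. Since $U^2>X^{3/2+2\eta}/4$ and $X$ is large, the set $\mathcal E(U)$ is empty.

If $M_0<X^{2/3}$, then $U<X^{7/12+\eta}$. The Cauchy--Schwarz inequality and Lemma \ref{rankin} show that $\int_X^{2X}\cS(x,\Delta)^2\dd x\ll\Delta^2X$. Hence $|\mathcal E(U)|\,U^5\ll\Delta^2XU^3\leqslant\Delta^2X^{11/4+3\eta}$.

If $M_0<\Delta/4$, then $U^2<\Delta X^{1/2+2\eta}$. Hence $|\mathcal E(U)|\,U^5\leqslant\Delta^{5/2}X^{9/4+5\eta}\leqslant\Delta^2X^{11/4+5\eta}$.

This proves (\ref{weak}). The second case also shows that $\mathcal E(U)$ is empty for $U\geqslant X$. Therefore
\[
\int\limits_X^{2X}\cS(x,\Delta)^5\dd x\leqslant X+5\int\limits_1^XU^4\,|\mathcal E(U)|\dd U\ll\Delta^2X^{11/4+5\eta}\log X.\qedhere
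\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{uniformity}]
By Theorem \ref{fifth}, the set where $\cS(x,\Delta)>\Delta X^{-\delta/3}$ has measure
\[
\ll\Delta^{-3}X^{11/4+5\delta/3+\eps}\leqslant X^{1-4\delta/3+\eps}.\qedhere
\]
\end{proof}

\section{Correlations and non-linear twists}

\noindent Apply Theorem \ref{fifth} with $X/2$ and with $X$, and use H\"older's inequality. For $1\leqslant\Delta\leqslant X/2$ this gives
\begin{equation}\label{low}
\int\limits_{X/2}^{2X}\cS(x,\Delta)\dd x\ll\Delta^{2/5}X^{27/20+\eps},\qquad\int\limits_{X/2}^{2X}\cS(x,\Delta)^2\dd x\ll\Delta^{4/5}X^{17/10+\eps}.
\end{equation}
Let $W(x,\Delta)$ be the set of integers $n$ with $x<n\leqslant x+\Delta$ and $X<n\leqslant2X$. Any sequence $z(n)$ satisfies
\begin{equation}\label{slide}
\sum_{X<n\leqslant2X}z(n)=\frac1\Delta\int\limits_{X/2}^{2X}\sum_{n\in W(x,\Delta)}z(n)\dd x.
\end{equation}

\begin{proof}[Proof of Theorem \ref{correlations}]
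Put $C_x(h):=\sum_{n\in W(x,H)}b(n)A(n+h,1)$. For $1\leqslant h\leqslant H$ this involves only the $A(m,1)$ with $x<m\leqslant x+2H$. Parseval's identity therefore gives
\[
\sum_{1\leqslant h\leqslant H}|C_x(h)|^2\leqslant\cS(x,2H)^2\sum_{n\in W(x,H)}|b(n)|^2.
\]
By (\ref{slide}) and the inequalities of Minkowski and Cauchy--Schwarz, the left-hand side of (\ref{binary}) is at most
\[
\frac1H\int\limits_{X/2}^{2X}\cS(x,2H)^2\dd x\sum_{X<n\leqslant2X}|b(n)|^2,
\]
and (\ref{binary}) follows from (\ref{low}).

For (\ref{ternary}), put $P_0(\theta):=\sum_{n\in W(x,H)}A(n,1)e(n\theta)$. Let $P_1(\theta)$ and $P_2(\theta)$ be the sums of $b(n)e(n\theta)$ and of $c(n)e(n\theta)$ over $x<n\leqslant x+3H$, and let $\mathcal D(\beta):=\sum_{1\leqslant h\leqslant H}e(-h\beta)$. By orthogonality,
\[
\sum_{1\leqslant h\leqslant H}\sum_{n\in W(x,H)}A(n,1)\,b(n+h)\,c(n+2h)=\int\limits_0^1\!\!\int\limits_0^1\mathcal D(\beta)\,P_0(\alpha-\beta)\,P_1(\beta-2\alpha)\,P_2(\alpha)\dd\alpha\dd\beta.
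\]
We bound $P_0$ by $\cS(x,H)$ and apply Parseval's identity to $P_1$ and $P_2$. Since $\int_0^1|\mathcal D|\ll\log X$, the double integral is $\ll\cS(x,H)\,H\log X$. Now (\ref{slide}) and (\ref{low}) give (\ref{ternary}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
Take $\Delta=\Lambda^{-1/2}/2$, so that $1\leqslant\Delta\leqslant X/2$. On any subinterval of $[X,2X]$ of length at most $\Delta$, the phase $\varphi$ differs from a linear function by a function of total variation at most $\Lambda\Delta^2\leqslant1$. Partial summation gives
\[
\sum_{m\in W(x,\Delta)}A(m,1)\,e(\varphi(m))\ll\cS(x,\Delta).
\]
By (\ref{slide}) and (\ref{low}) the full sum is $\ll\Delta^{-3/5}X^{27/20+\eps}\ll X^{3/4+\eps}(\Lambda X^2)^{3/10}$.
\end{proof}

\end{document}
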